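\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,booktabs}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
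\title{A short route from the Conway--Wales lattice\\ to the Rudvalis and Tits groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give a short proof of H\"ohn's theorems on the Conway--Wales lattice, its
quaternary code and its isometry group. Three seed vectors span the lattice,
and a rank computation modulo $1+i$ shows that it is unimodular and invariant
under the frame exchange. A bound for systems of lines gives the $4060$
minimal crosses, and a second-moment operator gives the reflection in a
couple. The order of the group is then known up to six possibilities, and
Sylow's theorem at the prime $29$ selects $583\,704\,576\,000$. The
simplicity of the Rudvalis and Tits groups follows from the same data. No
known group order, classification theorem or machine calculation is used.
\end{abstract}

\section{Introduction}
The Conway--Wales lattice $L$ is a positive definite Hermitian
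$\Z[i]$-lattice of rank $28$. Let $\Aut(L)$ be its group of $\Z[i]$-linear
isometries. Our aim is to determine this group, and to obtain from it the
simple groups of Rudvalis and Tits, with little calculation.

The group predicted by Rudvalis \cite{Rud} was constructed by Conway and Wales
\cite{CW}. Conway \cite{Conway} gave the quaternionic coordinates used below
(see also \cite[\S5.1]{Duncan}) and described the quartets, dozens and bases
among the minimal vectors. Wilson \cite{Wilson} developed this geometry
further. Recently H\"ohn \cite{Hoehn} derived the order of $\Aut(L)$ and both
simplicity statements from the lattice alone. We reprove his Theorems~1.1
and~1.2, without relying on any result of that paper.

\paragraph{Notation.}
A \emph{cross} is a set $[v]=\mu_4v$, where $v$ is a minimal vector and
$\mu_4=\langle i\rangle$. Two crosses \emph{meet} if they are not orthogonal
for the Hermitian form. A \emph{couple} is a set of two orthogonal crosses,
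and a \emph{frame} is a set of $28$. A \emph{quartet} is a set $Q$ of four
orthogonal crosses such that no cross outside $Q$ meets exactly one of them.
The \emph{dozen} $\Delta(\kappa)$ of a couple $\kappa$ is the union of the
quartets containing $\kappa$. The \emph{canonical frame} $F(Q)$ is the union
of the dozens of the six couples in $Q$. These last two names are justified in
Section~\ref{sec:order}. The lattice, the code $C$, the coordinate frame $F$
and the operators named below are defined in Sections~\ref{sec:lattice}
and~\ref{sec:code}, except for $R_0$, which is in Table~\ref{tab:R0}.

\begin{theorem}\label{thm:main}
\begin{enumerate}
\item[(i)] The code $C$ is even and self-dual, of type
$\Z_4^{19}\oplus\Z_2^{18}$, with minimum Euclidean weight $16$. As a real
lattice, $L$ is even and unimodular, of rank $56$ and minimum $4$.
\item[(ii)] The group $H$ of all signed permutations of the $56$ coordinates
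that preserve $C$ has order $2^{13}\cdot168$ and is generated by $E_C$, $\cJ$,
$P$, $\sigma$, $R_0$. It commutes with $i$ and is the stabilizer of $F$ in
$\Aut(L)$.
\item[(iii)] The map $S$ lies in $\Aut(L)$, with $S^2=1$ and $SP=P^{-1}S$, and
the frame $F'=SF$ is disjoint from $F$. The span $V'$ of the three blocks of
$F'$ on the $\sigma$-stable line contains a sublattice $\Lambda\subset L$ of
full rank with $\Lambda^*=\frac12\Lambda$. The reflection $r_*=2\pr_{V'}-1$
lies in $\Aut(L)$, and $S=-D(Dr_*)^3$.
\end{enumerate}
\end{theorem}

Put $G=\langle H,r_*\rangle=\langle H,S\rangle$.

\begin{theorem}\label{thm:group}
\begin{enumerate}
\item[(i)] There are $4060$ crosses and $424125$ canonical frames. The group
$G$ is transitive on crosses, on ordered couples, on quartets and on canonical
frames. A cross lies in $2925$ canonical frames, and a couple in $45$.
\item[(ii)] For each couple $\kappa$, the reflection $r_\kappa$ with fixed
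space spanned by $\Delta(\kappa)$ lies in $G$. One of these reflections is
$-S$. The reflection of the seed couple $\{[b],[bY]\}$ generates $G$ together
with $H$.
\item[(iii)] We have $G=\Aut(L)$ and
$|G|=424125\cdot2^{13}\cdot168=583\,704\,576\,000$. The centre of $G$ is
$\mu_4$, and $R=G/\mu_4$ is a nonabelian simple group of order
$145\,926\,144\,000$.
\item[(iv)] For a cross $x=[f]$ we have $G_x=\mu_4\times G_f$, so
$R_x\cong G_f$. This group has order $35\,942\,400$. Its derived subgroup has
index two and is nonabelian simple of order $17\,971\,200$.
\end{enumerate}
\end{theorem}

\paragraph{The construction.}
We show that the translates of three seeds already span a unimodular lattice.
Since $S$ exchanges two of the seeds, its integrality becomes a statement about
one vector. This removes the gluing construction of $S$ in \cite{Hoehn}. Beyond
the evident symmetries and some sign changes we then verify just one more,
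given by a three-term formula.

\paragraph{The counting strategy.}
The crosses that we can write down attain the special bound of Delsarte,
Goethals and Seidel \cite{DGS}, and this shows that there are no others.
Summing the projections onto the crosses that meet exactly one member of a
couple produces the reflection in that couple. The five quartets through a
couple follow. Two questions then remain: whether these five quartets are
conjugate, and whether $H$ induces all of $\GL_3(2)$ on the seven blocks. In
\cite{Hoehn} each is settled by constructing elements and tracing their orbits.
Here one congruence modulo $29$ settles both.

\paragraph{Borrowed arguments.}
From \cite{Hoehn} we take the Pauli form of the seeds, the normal form of the
residue code (rewritten with traces), the analysis of its small weights and
sign changes, the count of heavy vectors, and the proof of
Lemma~\ref{lem:recover}. The explicit generator $R_0$ is also his. We treat it
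only in Section~\ref{sec:R0}, and nothing else depends on it. That the $4060$
lines attain the special bound is known \cite{Hoggar}. The Frattini argument in
Section~\ref{sec:ru} is modelled on Conway's for the Leech lattice
\cite{ConwayLeech}, and Section~\ref{sec:tits} uses a variant of Iwasawa's
lemma.

Section~\ref{sec:lattice} treats the lattice and $S$, and
Section~\ref{sec:code} the code. Section~\ref{sec:order} finds the order of the
group. Sections~\ref{sec:ru} and~\ref{sec:tits} prove simplicity.

\section{The Gaussian lattice and its frame exchange}\label{sec:lattice}
\subsection{The seeds and their coordinates}
Let $\cQ=\{1,2,4\}\subset\Z/7\Z$; the letter $j$ ranges over $\cQ$ in this and
the next section. Let $X=K_1$, $Y=K_2$, $Z=K_4$ be Hermitian $2\times2$
matrices with
\[
 X^2=Y^2=Z^2=1,\qquad XY=-iZ,\qquad YZ=-iX,\qquad ZX=-iY.
\]
They anticommute. With $i$ they generate a group $\cP$ of order $16$, whose
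additive span is the ring $\cO$ with $\Z[i]$-basis $1,X,Y,Z$.

A vector $v\in V=M_2(\mathbb C)^7$ has seven blocks, or \emph{rows}, $v(r)$ for
$r\in\Z/7\Z$. The coefficients of $1,X,Y,Z$ in the rows are its $28$ Gaussian
coordinates, and their real and imaginary parts are its $56$ real coordinates.
Put
\[
 \ip vw=\tfrac14\sum_r v(r)^*w(r),\qquad
 h(v,w)=\text{the coefficient of $1$ in }\ip vw .
\]
Thus $h$ is a quarter of the standard Hermitian form. Moreover
$\ip vw\in\cO$ if and only if $h(vg,w)\in\Z[i]$ for all $g\in\cP$.

Three kinds of unitary maps are evident. The right multiplications by $\cP$
form a group $\cJ$. The shift is $(Pv)(r)=v(r-1)$, and we write $v_k=P^kv$.
Finally $(\sigma v)(2r)=\psi(v(r))$, where $\psi$ is the automorphism
$X\mapsto Y\mapsto Z\mapsto X$. The seeds are the vector $f$ with $f(0)=4$ and
other rows zero, and the vectors $a=(A_r)$, $b=(B_r)$ with
\begin{equation}\label{eq:seeds}
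\begin{aligned}
 A_0&=-i+X+Y+Z,& A_j&=0,& A_{-j}&=1+iK_j-K_{2j}+K_{4j},\\
 B_0&=1+X+Y+Z,& B_j&=1-K_j,& B_{-j}&=K_{2j}-K_j .
\end{aligned}
\end{equation}
All three are fixed by $\sigma$ and have norm $h(v,v)=4$. Define
\begin{equation}\label{eq:L}
 L=\sum_k(f_k\cO+a_k\cO+b_k\cO),\qquad C=L/4\cO^7\subset\Z_4^{56},\qquad
 (Sv)(r)=\tfrac14\sum_sB_{r+s}\,v(s).
\end{equation}
The $28$ crosses $[f_kg]$, $g\in\cP$, form the coordinate frame $F$. The map
$S$ is self-adjoint and commutes with $\cJ$ and $\sigma$. It satisfies $Sf=b$
and $SP=P^{-1}S$.

Our coordinates are twice those of \cite{Hoehn}. There $1,X,Y,Z$ are written
$w_0,w_1,w_2,w_4$, and $J_1$, $J_2$ are the right multiplications by $iY$, $iZ$.

\begin{lemma}\label{lem:products}
We have
\begin{gather*}
 \ip bb=4,\qquad \ip{b_1}b=0,\qquad \ip aa=4+X+Y+Z,\qquad \ip{a_1}a=iX,\\
 (Sa)(0)=-iB_0,\qquad (Sa)(1)=Y+iZ,\qquad (Sa)(6)=1+iZ,\\
 \ip a{Sa}=1,\qquad \ip{a_1}{Sa}=X-Y-Z,\qquad \ip{a_3}{Sa}=1+Y+Z .
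\end{gather*}
\end{lemma}
\begin{proof}
Multiply out \eqref{eq:seeds}. Each sum involving $a$ has at most four terms.
The longest calculation is $\ip{b_1}b$, with terms
\begin{align*}
 B_0B_1&=(1+i)Y+(1-i)Z,& B_1B_2&=1-X-Y-iZ,\\
 B_2B_3&=(1-i)X-(1+i)Z,& B_3B_4&=1+X-iY-Z,\\
 B_4B_5&=-1+iX-Y+Z,& B_5B_6&=-1+iX+iY+iZ,\\
 B_6B_0&=-(1+i)X+(1-i)Y+2iZ.&&\qedhere
\end{align*}
\end{proof}

The other rows of $Sa$ and the other shifts follow by applying $\sigma$ and
taking adjoints. In particular $\ip{b_k}b=0$ for $k\ne0$. Hence $S^2=1$, the
map $S$ is unitary, and $Sb=f$.

\subsection{Unimodularity}
Let $\F=\F_8=\F_2(\zeta)$ with $\zeta^3=\zeta+1$, and let $\Tr$ be the trace to
$\F_2$. The elements of trace zero are $0$ and the $\zeta^j$.

\begin{proposition}\label{prop:unimod}
The lattice $L$ is even and unimodular, and $SL=L$. Consequently $C$ is even
and self-dual.
\end{proposition}
\begin{proof}
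We have $\ip{f_k}v=v(k)$ and $\ip{b_k}v=(Sv)(-k)$. So
Lemma~\ref{lem:products} shows that $h$ takes values in $\Z[i]$ on $L$, and
that $Sa\in L^*$. The generators have norm $4$, so $L$ is even. Once we know
that $L=L^*$, we get $Sa\in L$, and hence $SL=L$.

Since $L\supset4\cO^7$, the determinant of $L$ is a power of $2$. It therefore
suffices to show that the Gram matrix of the generators $v_kg$, with
$v\in\{f,a,b\}$ and $g\in\{1,X,Y,Z\}$, has rank at least $28$ modulo $1+i$.
Modulo $1+i$, the ring $\cO$ is the group algebra of a four-group, and the
matrix is symmetric and block circulant. Over $\F$ it splits into seven blocks
$M(\theta)$, $\theta\in\F^\times$. Each is a $3\times3$ array whose $(v,w)$
entry is multiplication by
\[
 [v,w]_\theta=\sum_k\theta^k\ip{v_k}w
\]
on the group algebra. The matrices $M(\theta)$, $M(\theta^2)$ and
$M(\theta^{-1})$ have equal rank. So it is enough to show that $M(1)$ and
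$M(\zeta)$ have rank at least $4$.

We have $[a,a]_\theta=\sum_j(1+\theta^j+\theta^{-j})K_j$. For $\theta=1$ this
is a unit, which settles $M(1)$. For $\theta=\zeta$ we find
\[
 [f,a]_\zeta=(1+\zeta^3+\zeta^5+\zeta^6)(1+X+Y+Z)=0,\quad
 [f,b]_\zeta=1+\zeta^6X+\cdots,\quad [a,a]_\zeta=0+\zeta^4X+\cdots.
\]
Multiplication by an element whose four coefficients are not all equal has rank
at least $2$. The part of $M(\zeta)$ with rows $f,a$ and columns $b,a$ is
triangular, so it has rank at least $4$.
\end{proof}

\section{The quaternary code and its signed automorphisms}\label{sec:code}
\subsection{The two binary layers}
There is a homomorphism $\xi:\cP\to\F$ with kernel $\{\pm1\}$, given by
\[
 \xi(i)=1,\qquad \xi(K_j)=\zeta^{-j},\qquad \xi(iK_j)=\zeta^{2j}.
\]
Label the real position $\pm g$ of row $r$ by
$(p,e)=(\zeta^r,\zeta^r\xi(g))$. We call this row either $r$ or $p$. Its
Gaussian coordinates are the pairs $\{e,e+p\}$. The rows are the points of the
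Fano plane $\F^\times$, whose lines are the sets $k+\cQ$. The maps $P$ and
$\sigma$ send $(p,e)$ to $(\zeta p,\zeta e)$ and to $(p^2,e^2)$.

Let $\End(\F)$ be the space of $\F_2$-linear maps. The letters $\ell,\ell'$
denote $\F_2$-linear forms, and $c\otimes\ell$ is the map $p\mapsto\ell(p)c$.
A signed permutation \emph{has translation $\tau\in\End(\F)$} if it sends each
position $(p,e)$ to $(p,e+\tau p)$. Right multiplication by $g$ has translation
$p\mapsto\xi(g)p$. Put $\cD=C\bmod2$ and $\cC=\cD^\perp$.

\begin{lemma}\label{lem:residue}
The code $\cD$ has dimension $19$ and consists of the words
\begin{equation}\label{eq:D}
 d(p,e)=\epsilon(p)+\Tr\bigl(c^4e^3+cp^5e+m(p)e\bigr),
 \qquad \epsilon:\F^\times\to\F_2,\quad c\in\F,\quad m\in\End(\F).
\end{equation}
It is spanned by the $\cJ$-images of the residues of $a_0,a_3,a_5,a_6$ and
$b_3,b_5,b_6$.
\end{lemma}
\begin{proof}
Let $\cD'$ be the code \eqref{eq:D}. It is invariant under $P$ and $\sigma$.
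Substituting $e+t_p$ for $e$ alters $\epsilon$, keeps $c$, and replaces $m(p)$ by
\begin{equation}\label{eq:shift}
 m(p)+c^2t_p^4+c^4t_p^2 .
\end{equation}
So $\cD'$ is invariant under all translations $\tau$.

The support of $a$ is $\{\Tr e=1\}$ in the row $p=1$ and $\{\Tr e=0\}$ in the
rows $p=\zeta^{-j}$. This is a word \eqref{eq:D} with $c=0$ and $m=\Tr$. The
support of $b$ in the rows $p=1,\zeta,\zeta^6$ is
$\{0,\zeta^3,\zeta^5,\zeta^6\}$, $\{0,1\}$, $\{\zeta^4,\zeta^5\}$. This is a
word with $c=1$ and $m(p)=p^4$. Thus $\cD\subset\cD'$.

Write $m(p)=m_1p+m_2p^2+m_4p^4$, and consider the $\cJ$-invariant map
$d\mapsto(c,m_1,\sum_p\epsilon(p))$. Its kernel is spanned by the differences
between a word and its translate by $t_p=\theta p$, $\theta\in\F$. Indeed, for
$c=0$ these differences are the row constants $\Tr(\theta p\,m(p))$, which span
all $\epsilon$ of even weight. In general they have
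$(m_2,m_4)=(c^4\theta^2,c^2\theta^4)$, and such pairs span $\F^2$. The map sends
$a_k$ to $(0,\zeta^{-2k},1)$ and $b_k$ to $(\zeta^k,*,*)$, so the seven listed
vectors give a basis of its image. As $\cJ$ is a $2$-group, Nakayama's lemma
shows that they generate $\cD'$.
\end{proof}

By self-duality, $L_0=L\cap2\cO^7$ consists of the $2y$ with $y\bmod2\in\cC$.
Therefore $C\cong\Z_4^{19}\oplus\Z_2^{18}$. In \cite{Hoehn} the code is defined
as the span of the seed translates and $2\cD^\perp$, where $\cD$ is a
$19$-dimensional code containing the residues of the translates. It is
therefore our $C$.

By \eqref{eq:D}, a set $y$ of positions is a word of $\cC$ exactly when it has
even size in every row and
\begin{equation}\label{eq:C}
 \sum_pp\otimes s_p=0\ \text{ in }\F\otimes_{\F_2}\F,\qquad
 \sum_{(p,e)\in y}(e^6+p^5e)=0,
\end{equation}
where $s_p$ is the sum of the points of $y$ in row $p$. So a word of $\cC$
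lying in two rows has both sums $s_p$ zero. A nonzero word of $\cC$ lying in one
row is the whole row, because $\cD$ restricts there to the even weight code. In
particular $\cC$ has minimum weight greater than $4$.

For a line $\lambda$ let $D_\lambda$ act as $1$ on the rows of $\lambda$ and as
$-1$ on the others. Write $D_k=D_{k+\cQ}$ and $D=D_0$. The operator $D$ is
called $E_2$ in \cite{Hoehn}.

\begin{lemma}\label{lem:signs}
The sign changes preserving $L$ form the group
$E_C=\{\pm1,\pm D_\lambda\}$ of order $16$.
\end{lemma}
\begin{proof}
Changing signs on a set $\Sigma$ preserves $L$ if and only if
$\Sigma\cap d\in\cC$ for all $d\in\cD$. Taking $d$ to be a row shows that
$\Sigma$ must be a union of rows. For $n>0$ the sum $\sum_ee^n$ is $1$ if
$7\mid n$ and $0$ otherwise. Hence two words \eqref{eq:D} satisfy
\begin{equation}\label{eq:rowproduct}
 \sum_ed(p,e)d'(p,e)=\Tr\bigl(cm'(p)+c'm(p)\bigr).
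\end{equation}
This is an arbitrary linear function of $p$. So the condition is that the
labels $p$ of the rows in $\Sigma$ sum to zero.
\end{proof}

\subsection{One further symmetry}
Define a unitary map $u$, commuting with $\sigma$, by its effect on an entry $w$:
\[
 w\mapsto iw\ \text{ in row }0,\qquad
 w\mapsto K_{2j}wK_{2j}\ \text{ in row }j,\qquad
 w\mapsto iwK_{4j}\ \text{ in row }-j .
\]
It is a signed permutation with translation $p\mapsto\Tr(p)$, and
\begin{equation}\label{eq:ucomm}
 u^2=D,\qquad u(vK_j)=D_{3j}(uv)K_j .
\end{equation}

\begin{proposition}\label{prop:u}
The map $u$ preserves $L$.
\end{proposition}
\begin{proof}
It preserves $\cD$, hence $\cC$ and $L_0$. Put
$L_1=L_0+a_0\cO+a_3\cO+a_5\cO+a_6\cO$. By Lemma~\ref{lem:residue},
$L=L_1+b_3\cO+b_5\cO+b_6\cO$.

We have $ua=ia$. In the rows $3,6,1,2$ the vector $ua_3$ has entries
\begin{equation}\label{eq:ua}
 i-X+Y+Z,\qquad -1+X+Y+iZ,\qquad 1-X+iY+Z,\qquad 1-iX+Y+Z .
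\end{equation}
It differs from $a_3$ by signs at the positions $\{\zeta^2,\zeta^3\}$,
$\{0,\zeta^5\}$, $\{1,\zeta^4\}$, $\{1,\zeta^4\}$. These four pairs all have sum
$\zeta^5$, and $\sum e^6=\sum p^5e=\zeta^6$. So they form a word of $\cC$, and
$ua_3\in a_3+L_0$. The group $E_C$ acts trivially on $L/L_0$. Hence $\sigma$ and
\eqref{eq:ucomm} give $uL_1=L_1$.

It follows that $ub_3$ pairs integrally with $L_1$. Moreover
\begin{gather*}
 ub_3=(i-iZ,\ -Y-Z,\ X-Y,\ i-X+iY+Z,\ 1-X,\ iX+Z,\ -i-Y),\\
 \ip{b_3}{ub_3}=i-X+iY+Z,\qquad \ip{b_5}{ub_3}=1+iX,\qquad
 \ip{b_6}{ub_3}=-iX-Y .
\end{gather*}
Thus $ub_3\in L^*=L$. Another use of $\sigma$ and \eqref{eq:ucomm} finishes the
proof.
\end{proof}

Put $u_k=P^kuP^{-k}$, and let $P_0$ be generated by $E_C$, $\cJ$ and the $u_k$.
The translation of $u_k$ is
\begin{equation}\label{eq:tauk}
 p\mapsto p+\zeta^{-k}p^2+\zeta^{-3k}p^4 .
\end{equation}
With the translations of $\cJ$ these span $\End(\F)$. So every $\tau$ occurs in
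$P_0$, the subgroup $E_C$ is central, and $|P_0|=2^9\cdot16=2^{13}$. Summing
\eqref{eq:tauk} over $k$ gives
\begin{equation}\label{eq:product}
 u_0u_1\cdots u_6\in iE_C .
\end{equation}
The group $H_1=P_0\langle P,\sigma\rangle\le\Aut(L)$ has order $2^{13}\cdot21$.

On row $0$, the maps $u_{-1}$ and $u_{-2}$ are conjugation by $Y$ and by $Z$.
They separate the four Gaussian coordinates, which $\cJ$ permutes transitively.
So $P_0$ is irreducible on each row, and $E_C$ shows that the seven rows are
inequivalent.

\subsection{The words of least Euclidean weight}
\begin{proposition}\label{prop:short}
The minimum of $L$ is $4$. A minimal vector outside the crosses of $F$ has
sixteen real coordinates $\pm1$, lying in sixteen different Gaussian
coordinates. It is of one of two kinds.
\begin{itemize}
\item \emph{Four-block:} it vanishes on the rows of a line $\ell=0$, and its
support in each other row is a plane $\ell(e)=\mathrm{const}$.
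\item \emph{Heavy with label $c$:} its support has one point in each Gaussian
coordinate of row $c$, and is a pair $\{e,e+c\}$ in each other row.
\end{itemize}
\end{proposition}
\begin{proof}
Let $0\ne v\in L$ have real coordinates whose squares sum to at most $16$. Let
$d$ be its residue, written as in \eqref{eq:D}. If $d=0$, then $v/2$ reduces to
a word of $\cC$ of weight at most $4$. This word is zero, so $[v]\in F$.

Suppose that $c\ne0$. Each row of $d$ has weight at least $2$. Using
$1+\Tr(t^5)=\delta_{t,1}+\Tr(t)$ for $t\ne0$, we get
\begin{equation}\label{eq:deriv}
 d(p,e+c)+d(p,e)=\delta_{p,c}+\Tr\bigl(p/c+cm(p)\bigr).
\end{equation}
Rows where this equals $1$ have weight $4$. There are at least three such rows
unless the trace term vanishes for all $p$. So it does vanish, and $v$ is heavy.

If $c=0$, then $d$ is one row, or two rows, or has the form
$\epsilon(p)+\ell(p)\ell'(e)$ with $\epsilon=0$ on the line $\ell=0$.

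Suppose that $d$ is the row $p$. Outside it, $v$ has at most two nonzero
entries, each $\pm2$. Choose a row $q\ne p$, containing one of them if there are
any. Choose $\gamma\in P_0$ with $\tau p=p$ and $\tau q=0$. Then $\gamma$
multiplies each Gaussian coordinate of row $p$ by $\pm i$, and acts by signs on
row $q$. So $(v+\gamma v)/2$ reduces to four points in row $p$, together with at
most one pair in another row. No such word lies in $\cC$.

In the remaining cases $d$ has weight $16$, so $v$ vanishes outside it. We use
$w=a(1+iX)\in L$. All its coordinates in rows $3$ and $5$ are odd, and its only
other nonzero rows are $w(0)=2(X+Y)$ and $w(6)=2(iX+Z)$. These two pairs of
positions have sums $\zeta$ and $\zeta^4$, and $\zeta+\zeta^4=\zeta^2$. Let
$\ell=0$ be the line $\{\zeta^2,\zeta^3,\zeta^5\}$. The two pairs together have
dot product $\ell'(\zeta^2)$ with any word $\epsilon(p)+\ell(p)\ell'(e)$.

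If $d$ consists of two rows, we may move them to rows $3$ and $5$ by
$\langle P,\sigma\rangle$. Then $(w-v)/2$ is not orthogonal to
$\ell(p)\ell'(e)\in\cD$ when $\ell'(\zeta^2)=1$, a contradiction. In the last
case we may assume that $d$ vanishes on the line just chosen. Integrality of
$h(v,w)$ gives $\ell'(\zeta^2)=0$. The stabilizer of the line in
$\langle P,\sigma\rangle$ is transitive on its points, so $\ell'$ vanishes on
the whole line. Thus $\ell'=\ell$, and $v$ is a four-block vector.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}(i).

\begin{lemma}\label{lem:orbits}
There are $2048$ heavy vectors with label $c$, and they form one $P_0$-orbit.
The stabilizer of one of them induces exactly the translations $c\otimes\ell$
with $\ell(c)=0$. The orbit $P_0a$ contains at least $256$ vectors.
\end{lemma}
\begin{proof}
The trace term in \eqref{eq:deriv} vanishes for $2^6$ maps $m$, and only
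$\epsilon(c)$ is then free. So there are at most $128$ supports. The four points
in row $c$ are distinct modulo $c$ and have sum $c$, so no nonzero translation
of that row preserves them. Hence a support is fixed exactly by the four stated
translations, and $P_0$ is transitive on $128$ supports.

Two vectors with the same support differ in sign on a word of $\cC$. In a row
$p\ne c$ this word is empty or the full pair. By \eqref{eq:C} we get
$s_c\in\{0,c\}$, so it is empty or full in row $c$ as well. By \eqref{eq:C}
again, the labels of the full rows sum to zero. Thus $E_C$ acts regularly on the
vectors with this support. This proves the first two statements.

By \eqref{eq:ua}, the vector $u_{-3}a$ has the support of $a$, and its row $0$
is $i-X+Y+Z$. With $a$ and two $\sigma$-images we have four vectors on one
support whose rows $0$ are distinct up to sign. Each has eight images under
$E_C$, and $\cJ$ carries the support to eight different places.
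\end{proof}

\begin{lemma}\label{lem:H}
Every element of $H$ permutes the positions by $(p,e)\mapsto(gp,ge+t_p)$ for
some $g\in\GL(\F)\cong\GL_3(2)$. Those with $g=1$ form $P_0$, and $[H:H_1]$ is
$1$ or $8$.
\end{lemma}
\begin{proof}
An element of $H$ preserves $L$. It permutes the rows, which are the words of
weight $8$ in $\cD$, and it permutes the four-block vectors. So it acts on the
rows by some $g\in\GL(\F)$. For $\ell(p)=1$ it takes the planes
$\ell=\mathrm{const}$ in row $p$ to the planes $\ell g^{-1}=\mathrm{const}$ in
row $gp$. These $\ell$ span the dual space, which gives the formula.

Let $g=1$ and put $\delta=t_p+t_q+t_{p+q}$. If the image of some word with
parameter $c\ne0$ lies in $\cD$, then \eqref{eq:shift} gives
$c^2\delta^4=c^4\delta^2$, that is, $\delta\in\{0,c\}$. Two different values of
$c$ force $\delta=0$. So $t_p$ is linear in $p$, and the element lies in $P_0$
by Lemma~\ref{lem:signs}.

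Finally $H_1/P_0$ is the normalizer of a Sylow $7$-subgroup of $\GL_3(2)$, and
has index $8$ there. Sylow's theorem in $H/P_0$ gives the last claim.
\end{proof}

\subsection{The integral reflection}
Let $V_\cQ$ be the span of the rows $1,2,4$, and put $V'=SV_\cQ$. Then
$r_*=SDS\in\Aut(L)$. The frame $F'=SF$ consists of the heavy crosses $[b_kg]$,
so it is disjoint from $F$.

The restriction of $\cD$ to these three rows has dimension $3+3+6=12$. By
\eqref{eq:rowproduct} it is self-orthogonal, so it is self-dual. Now
$L_0\cap V_\cQ$ is isometric to the lattice of $y\in\Z^{24}$ that reduce into
this code. Hence $\Lambda=S(L_0\cap V_\cQ)$ satisfies $\Lambda^*=\frac12\Lambda$.
The next lemma completes the proof of Theorem~\ref{thm:main}(iii).

\begin{lemma}\label{lem:recover}
We have $(DS)^5=-1$. Hence $S=-D(Dr_*)^3$ and $-S=(DS)^2D(DS)^{-2}$.
\end{lemma}
\begin{proof}
The compression $\Theta$ of $S$ to $V_\cQ$ is the matrix
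$\frac14(B_{r+s})_{r,s\in\cQ}$. The identities
\[
 B_2^2+B_3^2+B_5^2=2B_2+4,\qquad B_2B_3+B_3B_4+B_5B_6=2B_3,
\]
with their $\sigma$-images and adjoints, say that $4\Theta^2=2\Theta+1$. So
$\pm1$ is not an eigenvalue of $\Theta$, and $V_\cQ\cap V'=0$.

The operator $DS+SD$ commutes with $S$ and equals $2\Theta$ on $V_\cQ$. So on
the invariant space $V_\cQ\oplus V'$ it satisfies $t^2=t+1$. This means that
$DS$ satisfies $t^4-t^3+t^2-t+1=0$ there, whence $(DS)^5=-1$. On this space $S$
has trace $0$, while its trace on $V$ is $4$. So on the four-dimensional
orthogonal complement $S=1$ and $D=-1$. The last two identities follow, since
$Dr_*=(DS)^2$ and $D$ inverts $DS$.
\end{proof}

\section{Counting crosses and the full lattice group}\label{sec:order}
Until Theorem~\ref{thm:order}, let $\Gamma$ be any group with
$\langle H_1,S\rangle\le\Gamma\le\Aut(L)$. It is finite. For a set $\cM$ of
crosses put
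\[
 \Phi_{\cM}(v)=\sum_{[w]\in\cM}h(w,v)\,w .
\]
If $\cM$ is $P_0$-invariant, Schur's lemma makes $\Phi_\cM$ a scalar on each row.

\subsection{The minimal shell}
\begin{proposition}\label{prop:shell}
There are $4060$ crosses, and $\Gamma$ is transitive on them. Each cross meets
$2304$ others and is orthogonal to $1755$. Exactly $1280$ crosses meet both
members of a couple.
\end{proposition}
\begin{proof}
Let $\cX$ be the $\Gamma$-orbit of $[f]$, and put $n=|\cX|$. It contains $F$ and
$[b]$, hence all heavy crosses. Since $Sa$ is heavy, it contains $[a]$. By
Lemma~\ref{lem:orbits}, $n\ge28+7\cdot512+7\cdot64=4060$.

By Proposition~\ref{prop:short}, $|h(w,v)|$ is $0$ or $1$ whenever $[w]\in\cX$
and $v$ is a minimal vector outside $[w]$. The operator $\Phi_\cX$ is a scalar
of trace $4n$. So for minimal $v$ we have, summing over $[w]\in\cX$,
\begin{equation}\label{eq:moments}
 \sum|h(w,v)|^2=\frac{4n}7,\qquad
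 \sum|h(w,v)|^4=\begin{cases}4n/7+240&\text{if }[v]\in\cX,\\
 4n/7&\text{otherwise.}\end{cases}
\end{equation}
Consider the self-adjoint operator $\Psi=\sum(w\otimes w)(w\otimes w)^*$ on the
$406$-dimensional space $\operatorname{Sym}^2V$. We have $\tr\Psi=16n$ and
$\tr\Psi^2=n(4n/7+240)$. The inequality $(\tr\Psi)^2\le406\tr\Psi^2$ reads
$n\le4060$. So equality holds, and $\Psi$ is the scalar $160$.

Evaluating $\Psi$ at $v\otimes v$ gives $\sum|h(w,v)|^4=2560$ for every minimal
$v$. This excludes the second case of \eqref{eq:moments}. The first sum there is
$2320=16+2304$. For orthogonal minimal $v$ and $v'$, the symmetrization of
$v\otimes v'$ has norm $8$. Hence $\sum|h(w,v)h(w,v')|^2=1280$.
\end{proof}

In particular, the $P_0$-orbits on crosses outside $F$ have length $64$ or $512$.

\subsection{Transitivity on couples}
Put $x=[f]$ and $y=[fX]$. Let $Q_0$ be the set of four crosses in row $0$, and
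let $\cY$ be the set of $1755$ crosses orthogonal to $x$.

A heavy vector with label $c\ne1$ avoids two members of $Q_0$. Its stabilizer in
$P_0$ exchanges them, by a translation $c\otimes\ell$ with $\ell(1)=1$.
Therefore
\begin{equation}\label{eq:256}
 \text{the $256$ heavy crosses in $\cY$ with label $c$ form one orbit of $(P_0)_x$.}
\end{equation}

\begin{proposition}\label{prop:couples}
The group $\Gamma_x$ is transitive on $\cY$.
\end{proposition}
\begin{proof}
Let $\cY_1$ be the orbit containing $Q_0\setminus\{x\}$. By
Lemma~\ref{lem:orbits}, some $U\in P_0$ fixes $b$ and has translation
$p\mapsto\Tr(\zeta^4p)$. By \eqref{eq:tauk}, $U$ is $u_1u_2$ times right
multiplication by $iY$, up to $E_C$. Since $D_4D_5=D_2$ and $D_0D_1=D_5$,
equation \eqref{eq:ucomm} gives $U(bX)=\pm D_2bX$ and $U(bY)=\pm D_5bY$.

So $SUS$ fixes $f$ and sends $fX$, $fY$ to $\pm(SD_2b)X$, $\pm(SD_5b)Y$. Row $0$
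of $SD_kb$ is $\frac12\sum_{r\in k+\cQ}B_r^2-4$. This equals $-1-Z$ for $k=2$
and $X+Z$ for $k=5$. Hence the two images are heavy, with labels $\zeta^3$ and
$\zeta^4$. By \eqref{eq:256} and $\sigma$, the orbit $\cY_1$ contains all $1536$
heavy crosses of $\cY$.

At most $216$ members of $\cY$ remain, and all of them vanish in row $0$. Let
$z$ be one of them. Its whole orbit is orthogonal to $Q_0$, so $z$ is orthogonal
to all of $\cY_1$. But $z$ meets $2304-1280=1024$ members of $\cY$, a
contradiction.
\end{proof}

\subsection{Reflections, quartets and dozens}
For a couple $\kappa$, let $\cM_\kappa$ be the set of crosses outside $\kappa$
that meet exactly one of its members. Put $\Phi_\kappa=\Phi_{\cM_\kappa}$.

Let $\lambda$ be a line. In each row $p\in\lambda$, each of the two cosets of
the plane $\lambda\cup\{0\}$ consists of two Gaussian coordinates. We call the
six resulting couples the \emph{$\lambda$-couples}. Every couple within a row is
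of this kind. By Proposition~\ref{prop:short}, for a $\lambda$-couple the set
$\cM_\kappa$ consists of the $2048$ heavy crosses with label outside $\lambda$.
This set is $P_0$-invariant. Taking traces, $\Phi_\kappa$ is $256$ on the rows
of $\lambda$ and $320$ on the others, so $\Phi_\kappa=288-32D_\lambda$.

By Proposition~\ref{prop:couples}, the operator
\begin{equation}\label{eq:reflection}
 r_\kappa=(288-\Phi_\kappa)/32
\end{equation}
is therefore a $\Gamma$-conjugate of $D$ for every couple $\kappa$. Clearly
$r_{\gamma\kappa}=\gamma r_\kappa\gamma^{-1}$ for $\gamma\in\Aut(L)$.

\begin{proposition}\label{prop:quartets}
The quartets containing a $\lambda$-couple are its unions with the other five
$\lambda$-couples. Hence every dozen $\Delta(\kappa)$ consists of the twelve
crosses in the fixed space of $r_\kappa$, and $F(Q_0)=F$.
\end{proposition}
\begin{proof}
Call a set of four orthogonal crosses \emph{even} if each cross outside it meets
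an even number of its members. Equivalently, a sum of four representatives pairs
to $0$ modulo $1+i$ with every minimal vector. Even sets are quartets. The union
of two $\lambda$-couples is even, because they have the same set $\cM_\kappa$.

Now let $Q$ be any quartet. Let $n_k$ be the number of outside crosses that meet
exactly $k$ of its members, so $n_1=0$. Summing over the six couples
$\kappa\subset Q$, and over the two crosses $[z]\in Q\setminus\kappa$, gives
\[
 4n_2+3n_3=\sum_\kappa|\cM_\kappa|=12\cdot1024,\qquad
 4n_2+6n_3=\sum_{\kappa,z}h(z,\Phi_\kappa z).
\]
Therefore
\begin{equation}\label{eq:n3}
 3n_3=\sum_{\kappa,z}\bigl(h(z,\Phi_\kappa z)-1024\bigr).
\end{equation}
Each of the twelve terms lies between $0$ and $256$, so $n_3\le1024$.

Let $\cN$ be the set counted by $n_3$, and suppose that it is not empty. It
consists of the crosses that pair to $1$ modulo $1+i$ with a sum of
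representatives of $Q$. So an even set containing one member of $\cN$ contains
another. All couples lie in the same positive number of even sets. Hence each
member of $\cN$ is orthogonal to at least $1755/3=585$ others. This gives
\[
 \frac{(4n_3)^2}{28}=\frac{(\tr\Phi_\cN)^2}{28}\le\tr\Phi_\cN^2
 \le n_3\bigl(16+(n_3-1-585)\bigr),
\]
that is, $n_3\ge1330$. This is a contradiction. So $n_3=0$ and $Q$ is even. By
\eqref{eq:n3}, $Q$ lies in the fixed space of $r_\kappa$ for each
$\kappa\subset Q$.

Let $\kappa$ be a $\lambda$-couple and $Q=\kappa\cup\{z,z'\}$. Then $z$ and $z'$
lie in the rows of $\lambda$, so they belong to $F$. Let $\{z,z''\}$ be the
$\lambda$-couple containing $z$. Both $Q$ and $\kappa\cup\{z,z''\}$ are even. If
$z'\ne z''$, it would follow that $\cM_{\{z',z''\}}$ is empty, whereas it has
$2048$ members. So $z'=z''$.

Finally, the couples in $Q_0$ belong to the three lines through row $0$, and
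these lines cover all the rows.
\end{proof}

\subsection{The full Gaussian isometry group}
\begin{theorem}\label{thm:order}
We have $\Aut(L)=\langle H_1,S\rangle=G$, of order
$424125\cdot2^{13}\cdot168$. The stabilizer of $F$ is $H$, and
$H/P_0=\GL_3(2)$. The group $G_{x,y}$ is transitive on the five quartets
containing $x$ and $y$.
\end{theorem}
\begin{proof}
The stabilizer $\Gamma_F$ lies between $H_1$ and $H$. So its order is
$2^{13}\cdot21\,j$ with $j\in\{1,8\}$. It is transitive on the $84$ ordered
couples that lie within a row.

The group $(P_0)_x$ fixes $y$ and has orbits of lengths $1,2,2$ on the five
quartets through $\{x,y\}$. So the $\Gamma_{x,y}$-orbit of $Q_0$ has length
$k\in\{1,3,5\}$. Since $F(Q_0)=F$, the stabilizer of $Q_0$ in $\Gamma_{x,y}$ is
$(\Gamma_F)_{x,y}$. Therefore
\[
 |\Gamma|=4060\cdot1755\cdot k\cdot\frac{2^{13}\cdot21\,j}{84},\qquad
 \frac{|\Gamma|}{116}=2925\cdot2^{11}\cdot21\,kj\equiv-4kj\pmod{29}.
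\]

A Sylow $29$-subgroup $\langle s\rangle$ has order $29$. The characteristic
polynomial of $s$ is the $29$th cyclotomic polynomial, which is irreducible of
degree $28$ over $\mathbb Q(i)$. So the centralizer of $s$ lies in the field of
$116$th roots of unity, and equals $\mu_4\times\langle s\rangle$. The normalizer
of $\langle s\rangle$ then has order $116\,m$ with $m\mid28$. Sylow's theorem
gives $m\equiv-4kj\pmod{29}$. The possibilities are
\[
\begin{array}{c|cccccc}
 (k,j)&(1,1)&(3,1)&(5,1)&(1,8)&(3,8)&(5,8)\\\hline
 -4kj\bmod29&25&17&9&26&20&14
\end{array}
\]
and only the last entry divides $28$. Thus $k=5$, $j=8$ and $m=14$.

So $|\Gamma|$ does not depend on the choice of $\Gamma$, which gives
$\langle H_1,S\rangle=\Aut(L)$. By Lemma~\ref{lem:H}, $j=8$ forces $\Gamma_F=H$.
In particular $H$ commutes with $i$, and $G=\Aut(L)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:group}(i) and (ii)]
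The group $G$ is transitive on couples, and $k=5$, so it is transitive on
quartets. The canonical frames are therefore the $[G:H]=424125$ images of $F$.
A cross lies in $424125\cdot28/4060=2925$ of them. A couple lies in
$424125\cdot28\cdot27/(4060\cdot1755)=45$.

The reflections are given by \eqref{eq:reflection} and
Proposition~\ref{prop:quartets}. By Lemma~\ref{lem:recover}, $-S$ is conjugate
to $D$, so it is one of them. The seed couple is the image under $S$ of a couple
in $Q_0$. Its reflection $SD_\lambda S$ is conjugate to $r_*$ by a power of $P$.
\end{proof}

\subsection{Explicit generators of the frame stabilizer}\label{sec:R0}
It remains, for Theorem~\ref{thm:main}(ii), to treat the complex-linear
involution $R_0$ of Table~\ref{tab:R0}.

\begin{table}[htbp]\centering\small
\begin{tabular}{cl@{\qquad}cl}\toprule
rows&images of $1,X,Y,Z$&rows&images of $1,X,Y,Z$\\\midrule
$0\to0$&$1,\ Z,\ Y,\ X$&$4\to4$&$Z,\ -Y,\ -X,\ 1$\\
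$1\to2$&$1,\ Y,\ iZ,\ -iX$&$5\to5$&$-X,\ -1,\ Y,\ Z$\\
$2\to1$&$1,\ iZ,\ X,\ -iY$&$6\to3$&$-i,\ X,\ Z,\ iY$\\
$3\to6$&$i,\ X,\ -iZ,\ Y$&&\\\bottomrule
\end{tabular}
\caption{The involution $R_0$ of \cite{Hoehn}.}\label{tab:R0}
\end{table}

\begin{proposition}
We have $H=\langle E_C,\cJ,P,\sigma,R_0\rangle$.
\end{proposition}
\begin{proof}
The table shows that $R_0$ acts on positions by $(p,e)\mapsto(gp,ge+t_p)$, where
$gp=p+\zeta^4\Tr(\zeta^4p)$. It also gives
\[
 R_0b=-D_2b,\qquad R_0(b_4Z)=D_3b_4Z,\qquad
 R_0(aZ)=-D_2aZ,\qquad R_0(a_5X)=ia_6Z .
\]
Choose $\gamma\in H$ inducing $g$ on the rows. Then $\rho=\gamma^{-1}R_0$ maps
$b$, $b_4Z$, $aZ$, $a_5X$ and $a_6Z$ into $L$. The first two have different
labels. As in the proof of Lemma~\ref{lem:H}, $\rho$ therefore has a linear
translation. Adjusting $\gamma$ by $P_0$, we may assume that $\rho$ changes the
signs of some Gaussian coordinates.

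On the support of each of the three four-block vectors, these sign changes form
a word of $\cC$. By \eqref{eq:C} its four sums $s_p$ are equal, and their common
value lies in the plane $\ell=0$ belonging to the vector. Modulo $p$, this value
depends only on the signs of $\rho$ in row $p$. Any two of the three vectors
share two rows, so the three values agree. The three lines are not concurrent,
so the value is $0$. Hence $\rho$ is constant on each row. Since $\rho b\in L$,
the proof of Lemma~\ref{lem:orbits} gives $\rho\in E_C$. Thus $R_0\in H$.

The listed generators induce $\GL_3(2)$ on the rows. The translations in the
group they generate form a submodule of
$\End(\F)=\langle1\rangle\oplus\mathfrak{sl}_3(2)$ containing those of $\cJ$.
The Steinberg module $\mathfrak{sl}_3(2)$ is irreducible, so this submodule is
all of $\End(\F)$.
\end{proof}

\section{The Rudvalis group}\label{sec:ru}
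\begin{theorem}
The group $R=G/\mu_4$ is simple.
\end{theorem}
\begin{proof}
Let $N$ be normal in $G$, with $N\supsetneq\mu_4$. Any two crosses meet a common
cross, since $2304>4060/2$. So an isometry fixing every cross is a scalar, and
the orbit $Nx$ contains a cross $[v]\ne x$.

The group $E_C$ fixes $x$, so it preserves $Nx$. If $[v]\notin F$, some line
carries half the norm of $v$, and then $h(v,D_\lambda v)=0$. In either case $Nx$
contains a couple. By Proposition~\ref{prop:couples}, any two orthogonal crosses
lie in one $N$-orbit. Every cross is orthogonal to some member of $F$, so $N$ is
transitive on crosses.

Hence $|G/N|$ divides $|G_x|=2^{14}3^35^2\cdot13$, which is prime to $7$ and
$29$. The Frattini argument for a Sylow $29$-subgroup shows that $|G/N|$ divides
$m=14$. So $|G/N|\le2$, and $N$ contains all squares and commutators. Thus it
contains $P$, $\sigma$, $\cJ$ (from the commutators with $\sigma$) and $E_C$ (as
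$D=u^2$). It contains $S$, since $-S$ is conjugate to $D$. It contains $u$, since
the $u_k$ are congruent modulo $N$ and satisfy \eqref{eq:product}. So $N=G$.
\end{proof}

As $|R|$ is composite, $R$ is nonabelian, and the centre of $G$ is $\mu_4$. This
completes the proof of Theorem~\ref{thm:group}(iii).

\section{The Tits group}\label{sec:tits}
Clearly $G_x=\mu_4\times G_f$, and $|G_f|=2^{12}3^35^2\cdot13=35\,942\,400$. For
$z\in\cY$ the reflection $r_z=r_{\{x,z\}}$ fixes $f$. Let $T\lhd G_f$ be the
group generated by these $1755$ reflections.

The group $H_f$ induces on the rows the stabilizer $S_4$ of $p=1$ in $\GL_3(2)$.
It permutes $Q_0\setminus\{x\}$ in the same way as the three lines through that
point.

\subsection{The minimal normal subgroup}
\begin{lemma}\label{lem:minimal}
Every normal subgroup $N\ne1$ of $G_f$ is transitive on $\cY$ and contains $T$.
\end{lemma}
\begin{proof}
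An element of $G_f$ fixing all of $\cY$ lies in $P_0$ and has $\tau=0$. So it
lies in $E_C$, and as it fixes a heavy cross it is trivial. Hence the orbit
$O=Ny$ has length greater than $1$. This length divides $1755$, and $O$ is
invariant under $G_{x,y}$. Suppose that $O\ne\cY$, so that $|O|\le585$.

Let $\kappa=\{x,y\}$, with line $\lambda$. The group $H_{x,y}$ is transitive on
the four rows off $\lambda$. By \eqref{eq:256}, the $1024$ other members of
$\cY$ that meet $y$ form one orbit of $H_{x,y}$. They therefore lie outside $O$.
Since $N$ is transitive on $O$, the members of $O$ are mutually orthogonal, and
$|O|\le27$.

The ten crosses of $\Delta(\kappa)\setminus\kappa$ form one $G_{x,y}$-orbit. The
sixteen crosses of $F$ off $\lambda$ form one $H_{x,y}$-orbit. The
$(P_0)_x$-orbits outside $F$ have length divisible by $64/4=16$. So $|O|$ is
$11$, $17$ or $27$, and only $27$ divides $1755$. In that case $O$ contains
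$\Delta(\kappa)\setminus\{x\}$, and in particular $Q_0\setminus\{x\}$. So $O$ is
$H_x$-invariant and equals $F\setminus\{x\}$. Then $G_{x,y}\le H$ fixes $Q_0$,
contrary to Theorem~\ref{thm:order}.

Thus $N$ is transitive, and all the $r_z$ are congruent modulo $N$. The three
with $z\in Q_0$ are the $D_\lambda$ for three concurrent lines, and their
product is $1$. Hence $r_z=r_z^3\in N$.
\end{proof}

So $T$ is a minimal normal subgroup, and hence a direct power of a simple group.
Its order is a multiple of $1755$ and is divisible by $13$ exactly once.
Therefore \emph{$T$ is nonabelian simple}.

\subsection{The index}
\begin{lemma}\label{lem:upper}
We have $[G_f:T]\le2$.
\end{lemma}
\begin{proof}
We first find the reflections $r_z$ with $z\in F$ in a row $q\ne1$. Such a
reflection commutes with $E_C$, so it preserves each row and lies in $P_0$. Its
translation kills $1$ and $q$, so it is $c\otimes\ell_q$, where $\ell_q=0$ is
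the line through $1$ and $q$. If $c=0$, then $Q_0\subset\Delta(\{x,z\})$. This
would put $z$ in the dozens of all three couples of $Q_0$ through $x$, and these
have only $Q_0$ in common. So $c\ne0$. The stabilizer of $\{x,z\}$ in $H$
centralizes $r_z$ and induces the full stabilizer of $\{1,q\}$ in $\GL_3(2)$.
Hence $c=1+q$.

The six maps $(1+q)\otimes\ell_q$ span the five-dimensional space $W$ of all
$\tau$ with $\tau(1)=0$ and $\tr\tau=0$. So every $\tau\in W$ occurs in
$T\cap P_0$. One of them is the translation of $iu$, and every element of $P_0$
with this translation has square $(iu)^2=-D$. Together with the $D_\lambda$ for
lines through $1$, the element $-D$ generates the stabilizer of $f$ in $E_C$.
Hence $T\cap P_0$ has index at most $2$ in $(P_0)_f$.

Now consider a quartet consisting of $x$, $y$ and a couple in a row $q\ne1$.
Take $\tau=1\otimes\ell\in W$ with $\ell(q)=1$. A corresponding element of $T$
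fixes $x$ and $y$ and exchanges the other two members. The group $G_f$ is
transitive on the quartets through $x$. So $T\cap H_f$ induces a transposition
on $Q_0\setminus\{x\}$. Its image in $S_4$ is normal and contains an odd
permutation, so it is $S_4$. Thus $[H_f:T\cap H_f]\le2$.

Finally, some $\tau\in W$ has $\tau q$ outside the plane spanned by $1$ and $q$.
So $T_y$ acts nontrivially on the five quartets through $\{x,y\}$. It is normal
in a transitive group of prime degree, so it is transitive on them. By
Lemma~\ref{lem:minimal}, $T$ is transitive on all quartets through $x$.
Therefore $G_f=TH_f$.
\end{proof}

\begin{lemma}\label{lem:lower}
The group $G_f$ has a subgroup of index two.
\end{lemma}
\begin{proof}
Let $H_0$ be the stabilizer of row $0$ in $H$. By Lemma~\ref{lem:orbits},
$H_0=P_0H_b$, where $H_b$ fixes the vector $b$. The character
$(-1)^{\tr\tau}$ of $P_0$ is $H$-invariant by Lemma~\ref{lem:H}, and it is
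trivial on $P_0\cap H_b$ by Lemma~\ref{lem:orbits}. So it extends to $H_0$, and
its value at $i$ is $-1$.

The index $[G:H_0]=7\cdot424125$ is odd and $i$ is central. Hence transfer gives
a character $\chi:G\to\{\pm1\}$ with $\chi(i)=-1$. It is trivial on $E_C$, which
is generated by squares. The $u_k$ are conjugate, so \eqref{eq:product} gives
$\chi(u_k)=-1$. Since $u_{-1}$ fixes $f$, the character $\chi$ is nontrivial on
$G_f$.
\end{proof}

\begin{proof}[Completion of the proof of Theorem~\ref{thm:group}]
The subgroup of Lemma~\ref{lem:lower} contains $T$ by Lemma~\ref{lem:minimal},
and so equals $T$ by Lemma~\ref{lem:upper}. As $T$ is perfect, it is the derived
subgroup of $G_f$. Its order is $17\,971\,200$.
\end{proof}

\section*{Related constructions and historical notes}
The groups $R$, $G_f$ and $T$ are known as $\mathrm{Ru}$, ${}^2F_4(2)$ and
${}^2F_4(2)'$ \cite{Wilson}; we have made no use of these identifications. The
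simplicity of the last is due to Tits \cite{Tits}. The Ree groups have an
elementary construction in characteristic two, due to Wilson \cite{WilsonRee}.
Coolsaet \cite{Coolsaet} builds the rank-three action on $4060$ points from the
Hoffman--Singleton graph. Chigira and Kitazume describe the lattice by means of
$U_3(3)$ \cite{Chigira}. Our attributions to \cite{Conway} follow the account
in \cite{Hoehn}.

\end{document}
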